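\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fW}{{_\mathrm{f}W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Block decomposition via long root strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

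\begin{abstract}
We give a short proof of Zabeth's theorem that the Iwahori--Whittaker parity complexes on the partial affine flag variety of a non-special facet form a single block. The argument is the same for all non-special facets, all root systems and all characteristics. It rests on one coefficient of Jantzen's sum formula, which survives when a large multiple of a coroot is added to a weight. The same computation gives a direct proof of Donkin's description of the blocks of a simple algebraic group.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Blocks of parity complexes}
Let $G$ be a simple algebraic group of adjoint type, with Weyl group $W_0$, affine Weyl group $W$ and fundamental alcove $\ba$. A facet $\bg\subset\overline{\ba}$ determines a partial affine flag variety $\Fl^\circ_\bg$. Up to shift, the indecomposable Iwahori--Whittaker parity complexes $\cE^\bg_w$ on $\Fl^\circ_\bg$ are indexed by
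$$\fW^\bg=\{w\in W : w\text{ is minimal in }W_0w\text{ and maximal in }wW_\bg\},$$
where $W_\bg$ is the stabilizer of $\bg$. The coefficient field $\bk$ is a finite field of characteristic $\ell$ or a finite extension of $\mathbb{Q}_\ell$. Let $\sim_\bg$ be the smallest equivalence relation on $\fW^\bg$ such that
$$\Hom^\bullet(\cE^\bg_w,\cE^\bg_{w'})\neq0\ \Longrightarrow\ w\sim_\bg w'.$$
A facet is \emph{special} if it consists of a single coweight. Our purpose is to give a simple proof of the main theorem of \cite{Za}.

\begin{thm}[Zabeth]\label{main}
For every non-special facet $\bg\subset\overline{\ba}$, any two elements of $\fW^\bg$ are equivalent under $\sim_\bg$.
\end{thm}

This is the form in which the theorem is proved in \cite[\S5.5]{Za}. The statement in \cite[\S1.3]{Za} is obtained from it by dilating the facets by $\ell$ and replacing the loop variable by its $\ell$-th power.

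\subsection{Earlier work}
By the results of Riche and Williamson \cite{RW22}, the spaces $\Hom^\bullet(\cE^\bg_w,\cE^\bg_{w'})$ in characteristic $\ell$ compute morphisms between tilting modules for the Langlands dual group $G^\vee$. Theorem \ref{main} is therefore the essential case of the description of the blocks of $G^\vee$. That description is due to Humphreys and Jantzen \cite{HJ} for weights inside an alcove, and to Donkin \cite{Do} in general. De Visscher \cite{DV} found a shorter proof under restrictions on $\ell$ and on the root system.

Zabeth's proof of Theorem \ref{main}, which was inspired by \cite{DV}, exhibits nonzero antispherical Kazhdan--Lusztig polynomials. It first moves a facet away from the walls of the dominant cone, using \cite[Theorem 5.1]{So}, and then links neighbouring facets. Facets which are points form a separate and harder case. They require Lusztig's periodic polynomials, their comparison with the antispherical ones \cite[Theorem 5.3]{So}, and an analysis of their supports. None of these tools is needed below, and there is no division into cases.

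Several of our ingredients are known. Coefficients of Jantzen's sum formula have been used to determine blocks by Lyle and Mathas \cite{LM} for cyclotomic Hecke algebras, and by Xiao \cite{Xi} for parabolic category $\mathcal{O}$. Ryom-Hansen \cite{RH} related the sum formula in type $A$ to the derivative of the bar involution. Gruber \cite{Gr} wrote the sum formula in the antispherical module for weights inside an alcove, and showed that its terms do not cancel in that case. Our Lemma \ref{derivative} is a Hecke algebra counterpart of Andersen's sum formula for tilting modules (see \cite{AK}). The observation about a line and a sphere in Lemma \ref{string} also appears in \cite[\S4.7]{AK}. What we have not found in the literature is the use of long root strings to exclude cancellation for singular weights, and the resulting connectedness argument of Section \ref{classes}.

\subsection{Summary of the proof}
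We view $\fW^\bg$ as the set of strictly dominant points in the $W$-orbit of a point of $\bg$, and extend $\sim_\bg$ by $W_0$-invariance to all points of this orbit which lie inside a Weyl chamber. There are three steps.
\begin{enumerate}
\item Characters of indecomposable parity complexes are invariant under the bar involution. Differentiating this fact at $v=1$ shows that the operator $J$ given by Jantzen's sum formula, with all multiplicities equal to $1$, preserves each equivalence class (Proposition \ref{stable}).
\item Let $\alpha$ be a root with $\langle x,\alpha\rangle\notin\Z$, and let $m$ be a large integer. Exactly one term of the sum formula for $x+m\alpha^\vee$ is conjugate to $x$ (Lemma \ref{string}). So $x$ is equivalent to $x+m\alpha^\vee$, however close $x$ is to the walls.
\item For a non-special facet these moves connect the whole orbit (Proposition \ref{connected}).
\end{enumerate}

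\subsection{Consequences}
Steps (2) and (3) are elementary statements about root systems, and they apply equally to the usual sum formula for Weyl modules. This gives a proof of Donkin's theorem, for all $\ell$ and all weights, which uses no sheaves (Theorem \ref{donkin}). The proofs in \cite{DV} and \cite{Za} also yield explicit bounds for the length of a chain linking two weights in a block. We do not recover these bounds.

\subsection{Structure of the paper}
Section \ref{recollections} fixes notation and lists the standard facts that we use. Step (1) is carried out in Section \ref{operator}. Steps (2) and (3) are in Section \ref{classes}, which ends with the proof of Theorem \ref{main}. Donkin's theorem is treated in Section \ref{applications}.

\section{Recollections on Iwahori--Whittaker parity complexes}\label{recollections}

\subsection{Notations}
The group $G$ is defined over an algebraically closed field of characteristic $p>0$, with $p\neq\ell$, and $\bk$ contains a primitive $p$-th root of unity. Let $\fR\supset\fR_+$ be the roots and the positive roots, $\fR^\vee$ the coroots and $\X^\vee$ the cocharacter lattice. Put $E=\X^\vee\otimes_\Z\R$. The root system $\fR$ is irreducible, and since $G$ is adjoint we have
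$$\X^\vee=\{x\in E:\langle x,\alpha\rangle\in\Z\text{ for all }\alpha\in\fR\}.$$
Let $\mathscr{C}\subset E$ be the open dominant cone. We call $x\in E$ \emph{regular} if $\langle x,\alpha\rangle\neq0$ for all $\alpha\in\fR$, that is, if $x\in W_0\mathscr{C}$. This condition involves only the hyperplanes through the origin.

The group $W=W_0\ltimes\Z\fR^\vee$ acts on $E$ in the natural way. For $\alpha\in\fR$ and $n\in\Z$ it contains the reflection
$$s_{\alpha,n}(x)=x-(\langle x,\alpha\rangle-n)\alpha^\vee=s_\alpha(x-n\alpha^\vee).$$
It is a Coxeter group, generated by the set $S$ of reflections in the walls of
$$\ba=\{x\in E:0<\langle x,\alpha\rangle<1\text{ for all }\alpha\in\fR_+\}.$$
An element $w$ is minimal in $W_0w$ if and only if $w\ba\subset\mathscr{C}$. We write $\fW$ for the set of these elements.

Fix a facet $\bg\subset\overline{\ba}$ and a point $\xi\in\bg$. The stabilizer of $\xi$ is $W_\bg$, and $\bg$ is special if and only if $\xi\in\X^\vee$. Put
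$$O=W\xi,\qquad O^+=O\cap\mathscr{C}.$$
If $w\xi\in\mathscr{C}$, then every alcove whose closure contains $w\xi$ lies in $\mathscr{C}$, so $wW_\bg\subset\fW$. If $w\in\fW$ and $w\xi$ lies on a wall of $\mathscr{C}$, then reflecting in that wall gives a longer element of $wW_\bg$. Hence $w\mapsto w\xi$ is a bijection $\fW^\bg\to O^+$. From now on we use it to regard $\sim_\bg$ as a relation on $O^+$, and we write $\cE^\bg_x$ for $x\in O^+$.

\subsection{Parity complexes}
We work in the Iwahori--Whittaker derived category of \'etale $\bk$-sheaves on $\Fl^\circ_\bg$, as in \cite[\S3]{Za}; see also \cite[\S11]{RW18} and \cite{RW22}. The variety $\Fl^\circ_\bg$ is stratified by orbits of the pro-unipotent radical of an Iwahori subgroup. These orbits are affine spaces indexed by $W/W_\bg\simeq O$, and we write $j_x$ for the inclusion of the stratum of $x\in O$. This stratum carries a rank one Iwahori--Whittaker local system $\mathcal{L}_x$ if $x\in O^+$, and no nonzero one otherwise.

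For a complex $\cF$ in this category, let $d_x(\cF)$ be the total dimension of the cohomology of its stalk at a point of the stratum of $x$. Then $j_x^*\cF$ is a sum of $d_x(\cF)$ shifts of $\mathcal{L}_x$ when $x\in O^+$, and $d_x(\cF)=0$ when $x\notin O^+$. We use two facts from the general theory of parity complexes \cite[\S2]{JMW}.

\begin{itemize}
\item[(P1)] Every parity complex is a finite direct sum of shifts of the $\cE^\bg_x$, $x\in O^+$. The complex $\cE^\bg_x$ is supported on the closure of the stratum of $x$, and $d_x(\cE^\bg_x)=1$.
\item[(P2)] For parity complexes $\cF$ and $\mathcal{G}$, there is an isomorphism of vector spaces
$$\Hom^\bullet(\cF,\mathcal{G})\simeq\bigoplus_{z\in O^+}\Hom^\bullet(j_z^*\cF,j_z^!\mathcal{G})$$
\cite[Proposition 2.6]{JMW}.
\end{itemize}
Since $j_z^!\cE^\bg_z$ is a shift of $\mathcal{L}_z$, property (P2) gives
\begin{equation}\label{stalk}
d_z(\cE^\bg_x)\neq0\ \Longrightarrow\ z\sim_\bg x.
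\end{equation}

On the full flag variety $\Fl^\circ_\ba$ we index the strata by $w\in W$, and the indecomposable parity complexes $\cE_y$ by $y\in\fW$. The projection $\pi:\Fl^\circ_\ba\to\Fl^\circ_\bg$ is equivariant and smooth, and it maps the stratum of $w$ smoothly onto the stratum of $w\xi$. For a smooth map, $*$-pullback and $!$-pullback differ by an even shift. Hence $\pi^*$ preserves parity complexes. We also have
\begin{equation}\label{pullback}
d_w(\pi^*\cF)=d_{w\xi}(\cF)\qquad(w\in W).
\end{equation}

\subsection{The antispherical module}
We follow the conventions of \cite[\S\S2--3]{So}. The Hecke algebra $\mathcal{H}$ of $(W,S)$ over $\Z[v^{\pm1}]$ has a standard basis $(H_w)_{w\in W}$. Its bar involution is the ring automorphism given by
$$\overline{v}=v^{-1},\qquad\overline{H_s}=H_s^{-1}=H_s+(v-v^{-1})\quad(s\in S).$$
Let $\mathcal{H}_0$ be the Hecke algebra of $W_0$, acting on $\Z[v^{\pm1}]$ by $H_s\mapsto-v$. The antispherical module $\cN=\Z[v^{\pm1}]\otimes_{\mathcal{H}_0}\mathcal{H}$ is free over $\Z[v^{\pm1}]$, with basis $N_w=1\otimes H_w$ for $w\in\fW$. It has the involution $\overline{a\otimes H}=\overline{a}\otimes\overline{H}$.

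The character of a parity complex $\cF$ on $\Fl^\circ_\ba$ is
$$\ch\cF=\sum_{w\in\fW}\sum_{i\in\Z}\dim\Hom(\cF,\nabla_w[i])\,v^i\,N_w,$$
where $\nabla_w$ is the costandard perverse sheaf of $w$. By adjunction, the coefficient of $N_w$ has nonnegative coefficients and takes the value $d_w(\cF)$ at $v=1$. In particular it is nonzero if and only if $d_w(\cF)\neq0$. The last fact we need is the self-duality of the $\ell$-canonical basis (the Kazhdan--Lusztig basis if $\bk$ has characteristic $0$).

\begin{itemize}
\item[(P3)] For every $y\in\fW$ we have $\overline{\ch\cE_y}=\ch\cE_y$.
\end{itemize}
Indeed, $\ch\cE_y$ is the image in $\cN$ of the canonical basis element of $\mathcal{H}$ attached to $y$ and $\bk$ (\cite[Part III]{RW18}, see also \cite[\S4]{RW21}), and that element is bar invariant \cite[Proposition 4.2]{JW}.

\section{Parity complexes and the Jantzen operator}\label{operator}

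In this section the facet $\bg$ is arbitrary.

\subsection{The Jantzen operator}
Let $M$ be the free abelian group on symbols $[x]$, $x\in\mathscr{C}$. We define $[x]$ for all $x\in E$ by the rules that govern Weyl characters: $[ux]=\det(u)[x]$ for $u\in W_0$, and $[x]=0$ if $x$ is not regular. For regular $x$, one of $\pm[x]$ is a basis vector, so we may speak of the coefficient of $[x]$ in an element of $M$. For $K\subset\mathscr{C}$, let $M_K$ be the span of the $[x]$ with $x\in K$.

Given a function $c:\Z_{>0}\to\Z$, define an endomorphism $J_c$ of $M$ by
\begin{equation}\label{J}
J_c[x]=\sum_{\alpha\in\fR}\ \sum_{\substack{n\in\Z\\0<n<\langle x,\alpha\rangle}}c(n)\,[s_{\alpha,n}x]
\end{equation}
for $x\in\mathscr{C}$. Since $us_{\alpha,n}u^{-1}=s_{u\alpha,n}$ for $u\in W_0$, the right-hand side is multiplied by $\det(u)$ when $x$ is replaced by $ux$. So \eqref{J} holds for all $x\in E$. We write $J$ for the operator attached to the constant function $c=1$. Other functions $c$ will be needed only in Section \ref{applications}.

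\subsection{The derivative of the bar involution}
At $v=1$ the algebra $\mathcal{H}$ becomes $\Z W$, and $\mathcal{H}_0$ acts by the sign character. Hence there is an additive map $\varphi:\cN\to M$ with
$$\varphi(a\otimes H_{s_1}\cdots H_{s_k})=a(1)\,[s_1\cdots s_k\xi]$$
for all $a\in\Z[v^{\pm1}]$ and all words $s_1,\dots,s_k$ in $S$.

\begin{lem}\label{derivative}
Let $N=\sum_{w\in\fW}a_wN_w$ be a bar invariant element of $\cN$. Then $J\varphi(N)$ is a linear combination of the $[w\xi]$ with $a_w\neq0$.
\end{lem}

\begin{proof}
Put $\varepsilon=v-v^{-1}$. Let $w=s_1\cdots s_k$ be a reduced expression of an element of $\fW$. Expanding $\overline{N_w}=1\otimes(H_{s_1}+\varepsilon)\cdots(H_{s_k}+\varepsilon)$ gives
$$\overline{N_w}=N_w+\varepsilon R_w,\qquad\text{where}\quad\varphi(R_w)=\sum_{i=1}^k[s_1\cdots\widehat{s_i}\cdots s_k\,\xi].$$
The elements $s_1\cdots\widehat{s_i}\cdots s_k$ are the products $tw$, where $t$ runs over the reflections in the hyperplanes separating $\ba$ from $w\ba$ \cite[\S4.5]{Hu}. Both alcoves lie in $\mathscr{C}$, and $w\xi\in\overline{w\ba}$. So the separating hyperplanes that do not contain $w\xi$ are exactly those with equation $\langle\cdot,\alpha\rangle=n$, where $0<n<\langle w\xi,\alpha\rangle$. They contribute $J[w\xi]$ to the sum. Each of the others contributes $[w\xi]$. Thus
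\begin{equation}\label{Rw}
\varphi(R_w)\in J[w\xi]+\Z[w\xi].
\end{equation}
The Laurent polynomial $a_w-\overline{a_w}$ is divisible by $\varepsilon$. Dividing the equality $\overline{N}=N$ by $\varepsilon$, we get
$$\sum_w\overline{a_w}\,R_w=\sum_w\frac{a_w-\overline{a_w}}{\varepsilon}\,N_w.$$
Now apply $\varphi$ and use \eqref{Rw}.
\end{proof}

\subsection{Stability of the equivalence classes}

\begin{prop}\label{stable}
If $K\subset O^+$ is an equivalence class for $\sim_\bg$, then $J(M_K)\subset M_K$.
\end{prop}

\begin{proof}
For $x\in K$, put $e_x=\sum_{z\in O^+}d_z(\cE^\bg_x)[z]$. These elements lie in $M_K$ by \eqref{stalk}. By (P1) they are unitriangular with respect to the closure order, so they span $M_K$. It is therefore enough to prove that $Je_x\in M_K$.

Write the parity complex $\pi^*\cE^\bg_x$ as a sum of shifts of $\cE_{y_1},\dots,\cE_{y_k}$. Each $z\in O^+$ equals $w\xi$ for exactly $|W_\bg|$ elements $w\in\fW$, so \eqref{pullback} gives
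$$|W_\bg|\,e_x=\sum_{i=1}^k\varphi(\ch\cE_{y_i}).$$
If $N_w$ occurs in $\ch\cE_{y_i}$, then $d_{w\xi}(\cE^\bg_x)\geq d_w(\cE_{y_i})>0$, and $w\xi\in K$ by \eqref{stalk}. By (P3) and Lemma \ref{derivative}, it follows that $J\varphi(\ch\cE_{y_i})\in M_K$ for each $i$. Hence $|W_\bg|\,Je_x\in M_K$, and so $Je_x\in M_K$.
\end{proof}

\section{Determination of the equivalence classes}\label{classes}

\subsection{Long root strings}
Let $x\in E$ be regular and let $\alpha\in\fR$. The value of any root on $x+m\alpha^\vee$ is an affine function of $m$ which is nonzero at $m=0$. So $x+m\alpha^\vee$ is regular for all large $m$.

\begin{lem}\label{string}
Let $x\in E$ be regular and let $\alpha\in\fR$. For all sufficiently large integers $m$, the coefficient of $[x]$ in $J_c[x+m\alpha^\vee]$ is
$$\begin{cases}-c(m)&\text{if }\langle x,\alpha\rangle\notin\Z,\\ c(m+\langle x,\alpha\rangle)-c(m)&\text{if }\langle x,\alpha\rangle\in\Z.\end{cases}$$
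\end{lem}

\begin{proof}
Put $y=x+m\alpha^\vee$. We must find the pairs $(\beta,n)$ with $0<n<\langle y,\beta\rangle$ such that $s_{\beta,n}y=ux$ for some $u\in W_0$. Such an equality implies
$$x-ux+m\alpha^\vee\in\R\beta^\vee.$$
For a fixed pair $(u,\beta)$ with $\beta\neq\pm\alpha$, this holds for at most one value of $m$. There are finitely many pairs $(u,\beta)$, so $\beta=\pm\alpha$ when $m$ is large. Since $\langle y,\beta\rangle>0$, we then have $\beta=\alpha$.

Thus $ux$ lies on the line $x+\R\alpha^\vee$. It also lies on the sphere through $x$ centred at $0$, for a $W_0$-invariant Euclidean norm. A line meets a sphere in at most two points, and $x\neq s_\alpha x$ are two such points. So $ux$ is $x$ or $s_\alpha x$. Finally,
$$s_{\alpha,n}y=x+(n-m-\langle x,\alpha\rangle)\alpha^\vee.$$
This equals $s_\alpha x$ exactly when $n=m$, which contributes $-c(m)$. It equals $x$ exactly when $n=m+\langle x,\alpha\rangle$, which is possible only if $\langle x,\alpha\rangle\in\Z$ and then contributes $c(m+\langle x,\alpha\rangle)$. For large $m$, both values lie strictly between $0$ and $\langle y,\alpha\rangle=2m+\langle x,\alpha\rangle$.
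\end{proof}

\subsection{Connectedness of non-special orbits}

\begin{prop}\label{connected}
Let $\Omega\subset E\smallsetminus\X^\vee$ be a $W$-orbit, and let $f$ be a $W_0$-invariant function on the set of regular points of $\Omega$. Assume that for every regular $x\in\Omega$ and every root $\alpha$ with $\langle x,\alpha\rangle\notin\Z$, we have
\begin{equation}\label{move}
f(x+m\alpha^\vee)=f(x)\quad\text{for all sufficiently large integers }m.
\end{equation}
Then $f$ is constant.
\end{prop}

\begin{proof}
For $x\in\Omega$, consider the nonempty set $\fR_x=\{\alpha\in\fR:\langle x,\alpha\rangle\notin\Z\}$, and let $\Lambda_x$ be the lattice generated by the $\alpha^\vee$ with $\alpha\in\fR_x$. We have $\fR_{ux+\gamma}=u\fR_x$ for $u\in W_0$ and $\gamma\in\Z\fR^\vee$.

\smallskip
\emph{Step 1: the coset $x+\Lambda_x$ contains a regular point.}
Let $V$ be the real span of $\Lambda_x$, and let $\beta\in\fR$. If $\beta\in\fR_x$, then $\beta^\vee\in V$, so $s_\beta V=V$. If $\beta\notin\fR_x$, then $s_\beta x\in x+\Z\beta^\vee$, so $s_\beta\fR_x=\fR_x$ and again $s_\beta V=V$. As $W_0$ acts irreducibly on $E$, we get $V=E$. A coset of a lattice of full rank is not covered by finitely many hyperplanes, which proves the claim.

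\smallskip
\emph{Step 2: $f$ is constant on the regular points of $x+\Lambda_x$.}
Let $y,y'$ be two such points, so that $\fR_y=\fR_{y'}=\fR_x$. Write
$$y'-y=n_1\alpha_1^\vee+\dots+n_k\alpha_k^\vee\qquad(n_i\in\Z,\ \alpha_i\in\fR_x).$$
We argue by induction on $k$, the case $k=0$ being trivial. For large $m$, the points $y+(m+n_k)\alpha_k^\vee$ and $y'+m\alpha_k^\vee$ are regular, and by \eqref{move} the function $f$ takes the values $f(y)$ and $f(y')$ on them. Their difference involves only $\alpha_1^\vee,\dots,\alpha_{k-1}^\vee$, so $f(y)=f(y')$.

\smallskip
\emph{Step 3: conclusion.}
For any $x\in\Omega$, regular or not, let $F(x)$ be the value of $f$ on the regular points of $x+\Lambda_x$. Then $F$ extends $f$, it is $W_0$-invariant, and $F(x-n\alpha^\vee)=F(x)$ for $\alpha\in\fR_x$ and $n\in\Z$. Hence
\begin{equation}\label{reflection}
F(s_{\alpha,n}x)=F(x)\qquad(\alpha\in\fR_x,\ n\in\Z).
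\end{equation}
Let $\eta$ be the point of $\Omega$ in $\overline{\ba}$. Write the highest root as $\theta=\sum_ih_i\delta_i$, where the $\delta_i$ are the simple roots and the $h_i$ are positive integers. The numbers $1-\langle\eta,\theta\rangle$ and $\langle\eta,\delta_i\rangle$ correspond to the walls of $\ba$. They are nonnegative, and
$$(1-\langle\eta,\theta\rangle)+\sum_ih_i\langle\eta,\delta_i\rangle=1.$$
If one of them were a positive integer, it would equal $1$ and the others would vanish, giving $\eta\in\X^\vee$. So each of them is either zero or not an integer. In other words, every $s=s_{\alpha,n}\in S$ either fixes $\eta$ or satisfies $\alpha\in\fR_\eta$.

In the second case, let $w\in W$ have linear part $u\in W_0$. Then $wsw^{-1}=s_{u\alpha,n'}$ for some $n'\in\Z$, and $u\alpha\in\fR_{w\eta}$. So \eqref{reflection} gives $F(ws\eta)=F(w\eta)$. This equality is trivial in the first case. Since $S$ generates $W$, the function $F$ is constant.
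\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\bg$ be non-special, so that $O$ does not meet $\X^\vee$. For a regular point $x\in O$, let $f(x)\subset O^+$ be the $\sim_\bg$-class of the $W_0$-conjugate of $x$ in $\mathscr{C}$. Suppose that $\langle x,\alpha\rangle\notin\Z$, and put $y=x+m\alpha^\vee$ with $m$ large. By Proposition \ref{stable} we have $J[y]\in M_{f(y)}$. By Lemma \ref{string}, the coefficient of $[x]$ in $J[y]$ is $-1$. Hence $f(x)=f(y)$. Proposition \ref{connected} now shows that $f$ is constant, so $O^+\simeq\fW^\bg$ is a single class.\qed

\section{Applications to representation theory}\label{applications}

\subsection{The sum formula}
Let $G^\vee$ be the split, simply connected simple group with weight lattice $\X^\vee$ and root system $\fR^\vee$, over a field of characteristic $\ell$. Let $\rho^\vee$ be the half-sum of the positive coroots. For $x\in\X^\vee_{++}:=\X^\vee\cap\mathscr{C}$, we write $\Delta(x)$ and $L(x)$ for the Weyl module and the simple module of highest weight $x-\rho^\vee$. The \emph{blocks} are the classes of the equivalence relation on $\X^\vee_{++}$ generated by the condition $\Ext^1_{G^\vee}(L(x),L(y))\neq0$. We identify the Grothendieck group of $G^\vee$ with $M_{\X^\vee_{++}}$ by sending the class of $\Delta(x)$ to $[x]$.

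Let $\nu$ be the $\ell$-adic valuation. We use the following two results, valid for every $\ell$.
\begin{itemize}
\item[(R1)] \emph{Jantzen's sum formula} (\cite[II.8.19]{Ja}, \cite[\S5.1]{AK}). There is a finite filtration $\Delta(x)\supset\Delta(x)^1\supset\Delta(x)^2\supset\cdots$ such that $\Delta(x)/\Delta(x)^1\simeq L(x)$ and the class of $\bigoplus_{i>0}\Delta(x)^i$ is $J_\nu[x]$.
\item[(R2)] The module $\Delta(x)$ has simple head $L(x)$. If $\Ext^1_{G^\vee}(L(x),L(y))\neq0$, then $L(y)$ is a composition factor of $\Delta(x)$, or $L(x)$ is a composition factor of $\Delta(y)$ \cite[II.2.12--14]{Ja}.
\end{itemize}

\subsection{A direct proof of Donkin's theorem}

\begin{thm}[Donkin]\label{donkin}
Let $x\in\X^\vee_{++}$, and let $r\geq0$ be the largest integer such that $x\in\ell^r\X^\vee$. The block of $x$ is
$$B(x):=\bigl(W_0x+\ell^{r+1}\Z\fR^\vee\bigr)\cap\mathscr{C}.$$
\end{thm}

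\begin{proof}
Put $q=\ell^{r+1}$ and $P=W_0x+q\Z\fR^\vee$. Every point of $P$ lies in $\ell^r\X^\vee\smallsetminus q\X^\vee$. In particular, the sets $B(x)$ form a partition of $\X^\vee_{++}$.

We first show that $B(x)$ is contained in a block. Weyl modules are indecomposable, so all composition factors of a given one lie in the same block. By unitriangularity, if $K$ is a block, then $M_K$ is the span of the classes of the $L(y)$ with $y\in K$. So (R1) gives $J_\nu(M_K)\subset M_K$.

The set $\Omega=q^{-1}P$ is a $W$-orbit that does not meet $\X^\vee$. For regular $z\in\Omega$, let $f(z)$ be the block of the $W_0$-conjugate of $qz$ in $\mathscr{C}$. Suppose that $\langle z,\alpha\rangle\notin\Z$, so that the integer $\langle qz,\alpha\rangle$ is not divisible by $q$. By Lemma \ref{string}, for large $m$ the coefficient of $[qz]$ in $J_\nu[qz+qm\alpha^\vee]$ is
$$\nu(qm+\langle qz,\alpha\rangle)-\nu(qm)\leq r-(r+1)<0.$$
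Hence $f(z+m\alpha^\vee)=f(z)$, and $f$ is constant by Proposition \ref{connected}.

Conversely, let $y\in B(x)$ and $\alpha\in\fR_+$, and put $b=\langle y,\alpha\rangle\in\ell^r\Z$. For $0<n<b$ we have $s_{\alpha,b-n}y=s_\alpha s_{\alpha,n}y$, so that
$$[s_{\alpha,b-n}y]=-[s_{\alpha,n}y].$$
If $q$ divides neither $n$ nor $b-n$, then $\nu(n)=\nu(b-n)$, and the two corresponding terms of $J_\nu[y]$ cancel (the term is zero if $n=b-n$). If $q$ divides $n$ or $b-n$, then $s_{\alpha,n}y\in P$. Thus $J_\nu[y]\in M_{B(x)}$. Moreover, only symbols $[z]$ with $z<y$ in the dominance order occur in $J_\nu[y]$, since it is the class of a module whose weights are smaller than $y-\rho^\vee$.

By (R1), every composition factor of $\Delta(y)$ other than $L(y)$ therefore occurs in some $\Delta(z)$ with $z\in B(x)$ and $z<y$. By induction, all composition factors of $\Delta(y)$ are indexed by elements of $B(x)$. This holds for every member of our partition, so (R2) shows that each block is contained in a single member.
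\end{proof}

\end{document}
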